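\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{rems*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\hyp}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\im}{Im}

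\begin{document}

\title[A MILNOR--WOOD INEQUALITY FOR THE HALL CONDUCTANCE]
{A MILNOR--WOOD INEQUALITY FOR THE QUANTUM HALL EFFECT ON THE HYPERBOLIC PLANE
IN THE PRESENCE OF DISORDER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hall conductance of a random lattice Hamiltonian on the
hyperbolic plane is at most a universal constant times the length of its bonds
per unit area. The bound does not depend on the magnetic field, the potential,
the law of the disorder or the size of the gap. It holds in gaps in extended
states as well as in spectral gaps. In particular, for the hyperbolic Harper
operator with an arbitrary bounded ergodic potential, the conductance is at most
$14$ quanta in every genus. There is no such bound in the Euclidean plane. The
proof twists the Hamiltonian by a flat $U(1,1)$ bundle concentrated along a thin,
randomly placed tree.
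\end{abstract}

\maketitle

\section*{Introduction}

In \cite{CHM}, Carey, Hannabuss and Mathai extended the noncommutative geometry
of the integer quantum Hall effect \cite{BES} to disordered media in the
hyperbolic plane, building on \cite{CHMM}. They showed that the Hall conductance
is quantised on what they call gaps in extended states. They also addressed the
question of how many plateaus a single Hamiltonian can have, and their Theorem 4.4
asserts that the number is finite. The argument given there needs a positive
functional $\psi_E$ of the Fermi projection to increase with the energy $E$. But
$\psi_E$ vanishes above the spectrum, so it cannot increase unless it is zero.
Moreover the argument makes no use of curvature, and the Euclidean Harper
operator has gaps of arbitrarily large conductance \cite{TKNN,CEY}.

In this paper we show that curvature does force a finiteness theorem: the heights
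of the plateaus are bounded by the geometry of the lattice alone.

We first recall the setting. Let $\Gamma\subset PSL(2,\R)$ be the fundamental
group of a closed surface of genus $g\ge2$ and area $A=4\pi(g-1)$. The sites are
the points of an orbit $\Gamma o$ in the hyperbolic plane $\hyp$, and each carries
$n$ orbitals. The Hamiltonian $H$ is a random operator on $\ell^2(\Gamma o;\C^n)$,
stationary under the magnetic translations. We define its \emph{bond density} to be
$$
\cL(H)=\frac1{2A}\sum_{y\in\Gamma o}d(o,y)\;\E\,\rank H(o,y).
$$
For $n=1$ this is the total length of the hopping bonds per unit area. It does
not involve the potential, the magnetic field or the sizes of the hopping
amplitudes. Let $\sigma_E$ be the Hall conductance at the Fermi level $E$, in
units in which it is a Fredholm index. Our main result is the inequality
$$
|\sigma_E|\le\frac{81}{\pi}\,\cL(H).
$$
It holds when $E$ lies in a spectral gap, however small. More generally it holds
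whenever $E$ is not an eigenvalue and the Fermi projection satisfies, in mean
square, the Hilbert--Schmidt condition under which the conductance is defined in
\cite{CHM}. We make no assumption of periodicity, independence or regularity on
the disorder. The linear dependence on $\cL(H)$ is optimal.

The general bounds that we know of for a Hall conductance, such as \cite{OF},
deteriorate as the gap closes. Earlier work in the hyperbolic plane identifies the
group in which the conductance lies \cite{CHMM,CHM,MM}, or concerns the spectral
type of disordered lattices \cite{BO}. Our inequality is closer to that of Milnor
and Wood \cite{Mi,Wo} for the Euler class of a flat bundle. Meyer \cite{Me} and
Lusztig \cite{Lu} detected that class by twisting signatures with flat bundles
carrying an indefinite Hermitian form. Gromov \cite{Gr} used this device to bound
from below the ranks of Hermitian forms over group rings, and we borrow it from
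these authors.

The device works directly for matrices which are invertible over the group ring.
It does not apply to a Hamiltonian which is merely invertible on $\ell^2$. The
Green function of such an operator may decay barely faster than $e^{-d/2}$, while
the flat bundle grows exponentially and destroys its square summability. The new
step here is to concentrate the flat bundle along a thin tree, placed in $\hyp$ by
Haar measure. A given pair of distant sites then rarely feels the growth of the
bundle, and on average the twisted Green function is again square summable. We use
only the finiteness of this average and never its size, which is why the gap drops
out.

In Section 1 we describe the discrete model and the algebras in which we work, and
collect what we need about the index of a pair of projections. In Section 2 we
express the Hall conductance as the index of a gauge transformation with vortices,
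adapting an argument of Connes \cite{Co} and Avron, Seiler and Simon \cite{ASS}.
In Section 3 we construct the tree and the flat bundles and prove the averaged
estimate. The main theorem and its application to the model of \cite{CHM} are in
Section 4.

\section{The discrete model}

\subsection{Algebra of observables}

We identify $\Gamma$ with $\Gamma o$. The magnetic field is given by a multiplier
$\sigma$ on $\Gamma$, and the magnetic translations are
$$
(T_\gamma\psi)(x)=\sigma(\gamma,\gamma^{-1}x)\,\psi(\gamma^{-1}x).
$$
The \emph{disorder space} is a standard probability space $(\Omega,\Lambda)$ with
a measure preserving action of $\Gamma$, and $\E$ denotes integration over it.

We shall also need auxiliary randomness. Let $Z$ be a standard $\sigma$-finite
measure space with a measure preserving action of $\Gamma$. Let $\cN_Z$ be the von
Neumann algebra of essentially bounded measurable families $a_{\omega,z}$ of
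operators on $\ell^2(\Gamma;\C^N)$ such that
$T_\gamma a_{\omega,z}T_\gamma^*=a_{\gamma\omega,\gamma z}$. Here $N$ will be $n$
or $2n$. This algebra has the faithful normal semifinite trace
$$
\Tr a=\frac1A\int_Z\E\,\tr a(o,o)\,dz .
$$
When $Z$ is a point and $N=n$ we write $\cN$. A \emph{random Hamiltonian} is a
self-adjoint element of $\cN$. Elements of $\cN$ are regarded as elements of
$\cN_Z$ which do not depend on $z$.

We work in the $*$-algebra of $\Tr$-measurable operators \cite{FK}. It contains
$\cN_Z$ and $L^2=L^2(\cN_Z,\Tr)$. The latter is the space of all covariant
matrices for which
$$
\|a\|_2^2=\frac1A\int_Z\E\sum_y\|a(o,y)\|_{HS}^2\,dz
$$
is finite. The product of two elements of $\cN_Z+L^2$ is determined by its matrix,
and this is given by matrix multiplication. (For two factors in $L^2$ this follows
from the bounded case, by the continuity of the product $L^2\times L^2\to L^1$.)

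\begin{defn*}
Let $\cA$ be the set of $a\in\cN$ for which
$$
\|a\|_{1/2}^2=\frac1A\,\E\sum_y d(o,y)\,\|a(o,y)\|_{HS}^2<\infty .
$$
\end{defn*}

\begin{lemma}\label{alg}
$\cA$ is a unital $*$-algebra, and if $a\in\cA$ is invertible in $\cN$ then
$a^{-1}\in\cA$. If $H$ is a random Hamiltonian with $\cL(H)<\infty$ then
$H\in\cA$. If moreover $E$ is not in the spectrum of $H$, then
$P_E=\chi_{(-\infty,E]}(H)\in\cA$.
\end{lemma}

\begin{proof}
Let $Z$ be the space of half-planes in $\hyp$ with its invariant measure, and let
$\Pi\in\cN_Z$ be multiplication by the indicator function of the half-plane. By
Crofton's formula, the measure of the half-planes separating $x$ from $y$ is
proportional to $d(x,y)$. So $\|a\|_{1/2}$ is a constant multiple of
$\|[\Pi,a]\|_2$. Since $[\Pi,\cdot]$ is a derivation, $\cA$ is a $*$-algebra and
$\|a^{-1}\|_{1/2}\le\|a^{-1}\|^2\|a\|_{1/2}$. Next,
$\|H\|_{1/2}^2\le2\|H\|^2\cL(H)$. The last assertion follows by writing $P_E$ as
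a contour integral of the resolvent.
\end{proof}

\subsection{The index of a pair of projections}

For projections $p,q\in\cN_Z$ with $p-q\in L^2$, put
$$
\ind(p,q)=\Tr(p-q)^3,\qquad\text{so that}\qquad|\ind(p,q)|\le\|p-q\|_2^2 .
$$
The following facts are the semifinite versions of those in \cite{ASS}.

\begin{lemma}\label{pair}
We have $\ind(p,q)=\Tr(p\wedge q^\perp)-\Tr(p^\perp\wedge q)$. If $q'$ is a third
projection and $q-q'\in L^2$, then $\ind(p,q')=\ind(p,q)+\ind(q,q')$.
\end{lemma}

\begin{proof}
The operator $1-p-q$ anticommutes with $p-q$, and $(p-q)^2+(1-p-q)^2=1$. Hence the
part of $p-q$ with spectrum in $(-1,1)$ is unitarily equivalent in $\cN_Z$ to its
negative. Only the eigenvalues $\pm1$ contribute to the trace, and this gives the
first formula.

For the second put $a=p-q$, $b=q-q'$ and $S=2q-1$. Then $2a^2=-(Sa+aS)$ and
$2b^2=Sb+bS$. Therefore $2\Tr(a^2b+ab^2)=\Tr(abS-Sab)=0$, and so
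$\Tr(a+b)^3=\Tr a^3+\Tr b^3$.
\end{proof}

For a self-adjoint measurable operator $B$, write $p(B)=\chi_{(0,\infty)}(B)$. The
next lemma replaces the usual requirement that a gap stay open along a deformation.

\begin{lemma}\label{path}
Let $B_t$, $0\le t\le t_1$, be self-adjoint measurable operators with measurable
inverses. Suppose that
$$
\|B_t-B_{t'}\|_2+\|B_t^{-1}-B_{t'}^{-1}\|_2\le C|t-t'| .
$$
Then $p(B_{t_1})-p(B_0)\in L^2$ and $\ind(p(B_{t_1}),p(B_0))=0$.
\end{lemma}

\begin{proof}
The operator $\hat B_t=B_t+B_t^{-1}$ has no spectrum in $(-2,2)$, and
$p(\hat B_t)=p(B_t)$. Put $p=p(B_t)$ and $q=p(B_{t'})$. For $\tau>0$,
$$
\frac d{d\tau}\Big(e^{-\tau\hat B_t}p\,q^\perp e^{\tau\hat B_{t'}}\Big)
=-e^{-\tau\hat B_t}p\,(\hat B_t-\hat B_{t'})\,q^\perp e^{\tau\hat B_{t'}} .
$$
The right side has $L^2$ norm at most $Ce^{-4\tau}|t-t'|$. Integrating over $\tau$
gives $\|pq^\perp\|_2\le\frac C4|t-t'|$, and the same bound holds for $p^\perp q$.
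Thus $\|p-q\|_2\le C|t-t'|$ and $|\ind(p,q)|\le C^2|t-t'|^2$. Now divide $[0,t_1]$
into $j$ equal parts, use additivity, and let $j\to\infty$.
\end{proof}

\section{Vortices and the Connes--Kubo formula}

\subsection{Integral geometry}

Let $G=PSL(2,\R)$ and let $F\subset G$ be discrete. We normalise the invariant
measure on $G/F$ by
$$
\int_{G/F}\varphi(s^{-1}x)\,ds=\int_{F\backslash\hyp}\varphi
$$
for $F$-invariant functions $\varphi$ on $\hyp$. Fix $x,y$ at distance $d>0$. The
map $s\mapsto s^{-1}[x,y]$ identifies $G/F$ with the space of oriented geodesic
segments of length $d$ modulo $F$. The measure becomes a constant multiple of
$d\ell\,d\tau$. Here $\ell$ is the line containing the segment, $\tau$ is the
position along $\ell$, and $d\ell=d\xi\,d\xi'/(\xi-\xi')^2$ in terms of the
endpoints of $\ell$ in the upper half-plane model. We use three facts.

\begin{itemize}
\item[(G1)] If $F$ is torsion free and $\cT$ is an $F$-invariant geodesic graph,
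the segments meeting $\cT$ have measure at most
$\frac2\pi\,d\cdot\operatorname{length}(F\backslash\cT)$. This follows from
Poincar\'e's formula \cite{Sa}.

\item[(G2)] The segments in $\hyp$ which meet two given lines at distance
$\delta\ge1$ have measure at most $Cd\,e^{-\delta}$. Indeed, we may take the lines
to be $|z|=1$ and $|z|=e^\delta$. Then $\ell$ has one endpoint in $(-1,1)$ and one
outside $[-e^\delta,e^\delta]$, and $\tau$ is confined to an interval of length $d$.

\item[(G3)] Let $\varphi$ be a function on $\hyp$ whose differences are
$F$-invariant, and let $\var(\ell)$ be its total variation along $\ell$. Then
$$
\int_{G/F}|\varphi(s^{-1}x)-\varphi(s^{-1}y)|^2\,ds
\le Cd\int_{\{\text{lines}\}/F}\var(\ell)^2\,d\ell .
$$
Indeed, the increment of $\varphi$ over a segment of $\ell$ is at most
$\var(\ell)$ in modulus, and the integral of this modulus over $\tau$ is at most
$d\var(\ell)$.
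\end{itemize}

\subsection{The conductance as the index of a gauge transformation}

For a projection $P\in\cA$ and $R>0$, put
$$
\ch_R(P)=-\frac{4\pi i}A\;\E\sum_{d(o,y)\le R,\ d(y,z)\le R}
\tr\big(P(o,y)P(y,z)P(z,o)\big)\Area(o,y,z),
$$
where $\Area$ is the signed area of the geodesic triangle. We shall see that
$\ch(P)=\lim_{R\to\infty}\ch_R(P)$ exists. Up to a fixed normalisation, it is the
value on $P$ of the area cocycle of \cite{CHM}. The \emph{Hall conductance} is
$\sigma_E=\ch(P_E)$.

\begin{defn*}
Let $F\subset G$ be discrete and torsion free, and let $\Sigma=F\backslash\hyp$. A
measurable map $U:\Sigma\to U(1)$ is an \emph{admissible phase} if
\begin{enumerate}
\item outside a compact set it agrees with a smooth map $\tilde U:\Sigma\to\C$
such that $\int_\Sigma|\nabla\tilde U|^2<\infty$;
\item $\int_{G/F}|U(s^{-1}x)-U(s^{-1}y)|^2\,ds\le Cd(x,y)$ for all $x,y\in\hyp$.
\end{enumerate}
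Its \emph{degree} is $w(U)=\frac1\pi\int_\Sigma\operatorname{Jac}\tilde U$. By
Stokes' theorem this is the sum of the winding numbers of $U$ around the ends of
$\Sigma$.
\end{defn*}

We also write $U$ for the unitary in $\cN_{G/F}$ which, at the point $s$,
multiplies by the function $x\mapsto U(s^{-1}x)$.

\begin{prop}\label{vortex}
Let $P\in\cA$ be a projection. Then the limit $\ch(P)$ exists. For every
admissible phase $U$ we have $UPU^*-P\in L^2$ and
$$
\ind(UPU^*,P)=w(U)\ch(P).
$$
\end{prop}

\begin{proof}
Write $U_x=U(s^{-1}x)$. Let $\Delta(a,b,c)=\frac12\im(\bar ab+\bar bc+\bar ca)$ be
the signed area of a Euclidean triangle. We first show that
\begin{equation}\label{area}
\int_{G/F}\Delta(U_x,U_y,U_z)\,ds=\pi\,w(U)\Area(x,y,z).
\end{equation}
Put
$$
\beta(x,y)=\frac12\im(\bar U_xU_y)
-\frac12\im\int_{s^{-1}[x,y]}\overline{\tilde U}\,d\tilde U .
$$
For fixed $x,y$ this is an integrable function of $s\in G/F$. To see this, note
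that the $s$ for which $s^{-1}[x,y]$ meets the compact set in (1) form a set of
finite measure, on which $\beta$ is bounded. For the other $s$,
$$
|\beta(x,y)|
=\frac12\Big|\im\int_{s^{-1}[x,y]}\big(\overline{\tilde U}-\bar U_x\big)\,d\tilde U\Big|
\le\frac{d(x,y)}2\int_{s^{-1}[x,y]}|\nabla\tilde U|^2,
$$
which is integrable by (1). The integral of $\beta(x,y)$ over $G/F$ is
$G$-invariant and antisymmetric in $x,y$. It therefore vanishes, because a
half-turn exchanges $x$ and $y$. By Stokes' theorem,
$\beta(x,y)+\beta(y,z)+\beta(z,x)$ is the difference between
$\Delta(U_x,U_y,U_z)$ and the integral of $\operatorname{Jac}\tilde U$ over the
oriented triangle $s^{-1}[x,y,z]$. The Jacobian has compact support in $\Sigma$,
so Fubini's theorem gives \eqref{area}.

The operator $D=UPU^*-P$ has matrix $P(x,y)(U_x\bar U_y-1)$. By (2) it lies in
$L^2$. Let $D_R$ be obtained by deleting the entries with $d(x,y)>R$. Then
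$D_R\to D$ in $L^2$, and $D$ is bounded, so $\Tr D^3=\lim\Tr(D_RD_RD)$. The last
trace is a finite sum. Moreover
$$
(U_x\bar U_y-1)(U_y\bar U_z-1)(U_z\bar U_x-1)=-4i\,\Delta(U_x,U_y,U_z).
$$
Hence \eqref{area} gives $\Tr(D_RD_RD)=w(U)\ch_R(P)$.

It remains to exhibit one admissible phase of nonzero degree. Take $F=\{1\}$ and
$U^0(z)=z/|z|$ in the disc model. At distance $\delta$ from the origin,
$|\nabla U^0|=1/\sinh\delta$, which gives (1). A line at distance $\delta$ from
the origin has $\var(\ell)\le Ce^{-\delta}$, and such lines have density
proportional to $\cosh\delta\,d\delta$. So (G3) gives (2). The degree of $U^0$ is
$1$.
\end{proof}

\begin{rems*}
1. The phase $U^0$ defines the Fredholm module of Connes used in \cite{CHM}. The
integral in (2) for $U^0$ is also bounded below by $c\,d(x,y)$ on pairs of sites,
as one sees by placing the vortex near the middle of $[x,y]$. So $P\in\cA$ means
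exactly that $[U^0,P]$ is Hilbert--Schmidt in mean square over the disorder and
the position of the vortex.

\noindent 2. Unfolding the trace over $\Gamma\backslash G$ shows that $\ch(P)$ is
the average of $\tr(U^0PU^{0*}-P)^3$ over the disorder and the position of the
vortex. Up to sign this is the Fredholm index of $PU^0P$ \cite{ASS}. By homotopy
the index does not depend on the position of the vortex, and so it is a
$\Gamma$-invariant function on $\Omega$. Thus $\ch(P)\in\Z$ if the action on
$\Omega$ is ergodic, as in \cite{CHM}.
\end{rems*}

\section{Flat bundles along a thin tree}

\subsection{The tree}

Put $L=9/2$. Take a segment of length $L$ in $\hyp$, with an endpoint $v$ and
perpendicular bisector $b$. Let $\iota$ be the half-turn about its midpoint, and
let $\varrho$ be the rotation by $2\pi/3$ about $v$. The lines $b$, $\varrho b$ and
$\varrho^{-1}b$ are at mutual distance $\lambda$, where
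$$
\cosh\frac\lambda2=\frac{\sqrt3}2\cosh\frac L2,\qquad\text{so that}\qquad
e^\lambda>66 .
$$
They bound a region $\cP$ containing $v$. By Poincar\'e's polygon theorem, the
group $F$ generated by $\iota$ and $\varrho$ is discrete and isomorphic to
$\Z/2*\Z/3$, and the translates of $\cP$ tile $\hyp$. The translates of the
segment form an embedded trivalent tree $\cT$ with angles $2\pi/3$. The group $F$
acts simply transitively on its oriented edges. We call the components of
$\hyp\setminus\cT$ \emph{faces}.

The tree cuts $\cP$ into three sectors, each a fundamental domain for $F$. Let
$\cD_0$ be the sector between $\varrho^{-1}b$ and $b$, and let $\cD$ be the face
containing it. The stabiliser of $\cD$ is generated by $h=\iota\varrho$, which is
the translation by $\lambda$ along the common perpendicular of $\varrho^{-1}b$ and
$b$. Choose upper half-plane coordinates in which $hz=e^\lambda z$ and
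$\varrho^{-1}b=\{|z|=1\}$, and put
$$
u(z)=\lambda^{-1}\log|z| .
$$
Then $u(hz)=u(z)+1$ and $\cD_0=\cD\cap\{0\le u<1\}$.

For $f\in F$, let $m(f)$ be the number of edges of $\cT$ between $v$ and $fv$.
There are at most $9\cdot2^m$ elements with $m(f)=m$. For $m\ge1$ such an element
has the form
$$
f=\varrho^{a_0}\iota\varrho^{a_1}\iota\cdots\iota\varrho^{a_m},
\qquad a_1,\dots,a_{m-1}=\pm1,\quad a_0,a_m\in\{0,\pm1\}.
$$
Substitute $\varrho=\iota h$ and $\varrho^{-1}=h^{-1}\iota$, and cancel $\iota^2$.
We find that $f$ is a word with at most $m+1$ letters $h^{\pm1}$ and at most $m+2$
letters $\iota$. This also holds for $m=0$.

\subsection{The flat bundles}

Let $J=\diag(1,-1)$ and $U(1,1)=\{c:\ c^*Jc=J\}$. For $t\ge0$ define
$\theta=\theta(t)\in(0,\pi/3]$ by
$$
2\cosh\tfrac t2\,\sin\tfrac\theta2=1 .
$$
Thus $\theta$ is the angle of the equilateral hyperbolic triangle of side $t$. We
have $\theta(0)=\pi/3$. Define $t_1$ by $\theta(t_1)=\pi/9$. Then $e^{t_1}<32$, and
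so
\begin{equation}\label{thin}
2e^{t_1}<e^\lambda .
\end{equation}
For $0\le t\le t_1$ and $a\in\R$, put
$$
\mu_t=\begin{pmatrix}\cosh\frac t2&-\sinh\frac t2\\[2pt]
\sinh\frac t2&-\cosh\frac t2\end{pmatrix},\qquad
k_t^a=\diag\big(e^{ia(\pi+\theta)/2},\,e^{ia(\pi-\theta)/2}\big),\qquad k_t=k_t^1 .
$$
These matrices lie in $U(1,1)$ and are smooth in $t$. We have $\mu_t^2=1$ and
$\|\mu_t\|=e^{t/2}$. The matrix $\mu_tk_t$ has determinant $1$ and trace $-1$, so
its cube is $1$. Hence there is a representation $\rho_t:F\to U(1,1)$ with
$$
\rho_t(\iota)=\mu_t,\qquad\rho_t(\varrho)=\mu_tk_t,\qquad\rho_t(h)=k_t .
$$
Writing $f$ as a word in $\iota$ and $h^{\pm1}$ as above, we get
\begin{equation}\label{growth}
\|\rho_t(f)\|+\|\partial_t\rho_t(f)\|\le C\,(1+m(f))\,e^{t_1m(f)/2}.
\end{equation}

Define $\Phi_t:\hyp\setminus\cT\to U(1,1)$ by
$$
\Phi_t(fx)=\rho_t(f)\,k_t^{u(x)},\qquad f\in F,\ x\in\cD .
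$$
This is consistent because $\rho_t(h)=k_t$. For $x,y\in\hyp$ and almost every
$s\in G/F$, put
$$
c_t(x,y)=\Phi_t(s^{-1}x)^{-1}\,\Phi_t(s^{-1}y).
$$
This depends only on the coset $sF$, and $c_t(x,y)c_t(y,z)=c_t(x,z)$. We think of
$c_t$ as parallel transport in a flat bundle. Within a face of $s\cT$ it is
unitary, and it is boosted each time the tree is crossed.

\begin{prop}\label{key}
There is a constant $C$ such that, for all $x,y\in\hyp$ and $0\le t\le t_1$,
$$
\int_{G/F}\Big(\|c_t(x,y)-1\|^2+\|\partial_tc_t(x,y)\|^2\Big)\,ds\le C\,d(x,y).
$$
\end{prop}

\begin{proof}
The integral is taken over the segments $[x',y']$ of length $d=d(x,y)$ with
$x'\in\cD_0$. Let $f\in F$ be the element with $y'\in f\cD_0$. We distinguish three
cases.

Suppose first that $y'\in\cD$. Then $c_t=k_t^{u(y')-u(x')}$, and the integrand is
at most $C|u(x')-u(y')|^2$. We apply (G3) to the function $u$ and the group
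$\langle h\rangle$. The level sets of $u$ are geodesics, so $u$ is monotone along
every line, and $\var(\ell)=\lambda^{-1}\big|\log|\xi'/\xi|\big|$. These segments
therefore contribute at most
$$
Cd\int_{1\le|\xi|<e^\lambda}\int_\R\frac{\log^2|\xi'/\xi|}{(\xi-\xi')^2}\,d\xi'\,d\xi
\le C'd .
$$

In the other two cases $y'\notin\cD$. We have
$c_t=k_t^{-u(x')}\rho_t(f)\,k_t^{u(f^{-1}y')}$, with both values of $u$ in $[0,1)$.
By \eqref{growth} the integrand is at most $C(1+m)^2e^{t_1m}$, where $m=m(f)$.

If $m\le1$, the integrand is bounded and the segment meets $\cT$. By (G1), applied
to a torsion free subgroup of finite index in $F$, these segments contribute at
most $Cd$.

If $m\ge2$, then $\cP$ and $f\cP$ are separated by the perpendicular bisectors of
the $m$ edges leading from $v$ to $fv$. These lines are nested, and consecutive
ones are at distance $\lambda$. So the segment meets two lines, depending only on
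$f$, at distance at least $(m-1)\lambda$. By (G2) these segments contribute at most
$$
Cd\sum_{m\ge2}2^m(1+m)^2\,e^{t_1m}\,e^{-(m-1)\lambda}.
$$
The series converges by \eqref{thin}.
\end{proof}

\subsection{The two ends of the deformation}

The representation $\rho_0$ is diagonal and has finite image, and
$k_{t_1}^{18}=1$. There is an isomorphism $F\cong PSL(2,\Z)$ taking $h$ to
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Let $F'$ be the
intersection of $\ker\rho_0$ with the principal congruence subgroup of level $18$.
It is normal, torsion free and of finite index $M$ in $F$. The order $\nu$ of $h$
in $F/F'$ is a multiple of $18$. The graph $F'\backslash\cT$ has $M/2$ edges, and
hence total length $ML/2$. The surface $F'\backslash\hyp$ has $M/\nu$ ends, each
isometric to the end of $\langle h^\nu\rangle\backslash\cD$.

For a diagonal matrix $W=\diag(W_1,W_2)$ of admissible phases on
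$F'\backslash\hyp$, put $w(W)=w(W_1)-w(W_2)$.

\begin{lemma}\label{ends}
The map $\Phi_0$ is a diagonal matrix of admissible phases on $F'\backslash\hyp$.
There is another such matrix $W$ with
$$
\Phi_{t_1}(x)^{-1}\Phi_{t_1}(y)=W(x)^{-1}W(y)
$$
whenever $x$ and $y$ lie in the same face. Moreover $|w(W)-w(\Phi_0)|=M/9$.
\end{lemma}

\begin{proof}
The map $\Phi_0$ is diagonal and unitary, and it is $F'$-invariant because
$F'\subset\ker\rho_0$. Choose representatives $f_j\cD$ for the $F'$-orbits of
faces, and put
$$
W(f'f_jx)=k_{t_1}^{u(x)},\qquad f'\in F',\ x\in\cD .
$$
This is well defined since $k_{t_1}^\nu=1$, and it satisfies the stated identity.

On each end, the entries of $\Phi_0$ and $W$ are constant multiples of
$e^{iu(\pi\pm\theta)/2}$, with $\theta=\pi/3$ and $\theta=\pi/9$ respectively. At
distance $\delta$ from the axis of $h$ we have
$|\nabla u|=1/(\lambda\cosh\delta)$, and the area element is
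$\lambda\cosh\delta\,du\,d\delta$. This gives condition (1) for an admissible
phase. Condition (2) follows from the first case in the proof of Proposition
\ref{key} for segments with both ends in one face, and from (G1) for the others.

On each end $u$ runs through an interval of length $\nu$, so the winding numbers of
the two entries differ by $\pm\nu\theta/2\pi$. The sign is the same for all ends,
because $F$ preserves orientation. Summing over the ends, we get
$w(\Phi_0)=\pm M/6$ and $w(W)=\pm M/18$, with the same sign.
\end{proof}

\section{Gaps in extended states and the main theorem}

\subsection{Twisting the observables}

From now on $Z=G/F'$, the fibre is $\C^n\otimes\C^2$, and we write $J$ for
$1\otimes J$. For $a\in\cA$ define the covariant matrix
$$
a_t(x,y)=a(x,y)\otimes c_t(x,y).
$$
In general this is an unbounded operator.

\begin{lemma}\label{twist}
Let $X\in\cA$ be self-adjoint and invertible in $\cN$. Then the operators
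$B_t=JX_t$, $0\le t\le t_1$, lie in $\cN_Z+L^2$ and satisfy the hypotheses of Lemma
\ref{path}.
\end{lemma}

\begin{proof}
By Proposition \ref{key}, for every $a\in\cA$,
$$
\|a_t-a\otimes1\|_2\le C\|a\|_{1/2},\qquad
\|a_t-a_{t'}\|_2\le C|t-t'|\,\|a\|_{1/2}.
$$
In particular $a_t\in\cN_Z+L^2$. Since $c_t(x,y)c_t(y,z)=c_t(x,z)$, matrix
multiplication shows that $a\mapsto a_t$ is multiplicative. Since
$c_t(y,x)^*J=Jc_t(x,y)$, the operator $B_t$ is self-adjoint. By Lemma \ref{alg} we
have $X^{-1}\in\cA$, so $B_t$ has the inverse $(X^{-1})_tJ$. The second estimate
above, applied to $X$ and to $X^{-1}$, completes the proof.
\end{proof}

At $t=t_1$, the twisted Hamiltonian differs from a gauge transform of $H\otimes J$
only on the bonds which cross the tree. For $a\in\cA$ put
$$
K(a)=Ja_{t_1}-W^*(a\otimes J)W .
$$
This lies in $L^2$, by Proposition \ref{key} and the admissibility of the entries
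of $W$. By Lemma \ref{ends}, its matrix entry at $(x,y)$ vanishes when $x$ and $y$
lie in the same face of $s\cT$.

\begin{lemma}\label{rank}
Let $H$ be a random Hamiltonian with $\cL(H)<\infty$. There is a projection
$e_0\in\cN_Z$ with $e_0K(H)e_0=0$ and
$$
\Tr(1-e_0)\le\frac2\pi\,ML\,\cL(H).
$$
If $H(x,y)=0$ whenever $d(x,y)>R$, there is also such a projection with
$$
\Tr(1-e_0)\le\frac{2n}A\,ML\sinh\frac R2 .
$$
\end{lemma}

\begin{proof}
Write $K=K(H)$. Choose a set $\Gamma^+$ containing exactly one element of each pair
$\{\gamma,\gamma^{-1}\}$ with $\gamma\ne1$. Let $K^\gamma$ consist of the entries
of $K$ at the pairs $(x,x\gamma)$. Then $K=K'+K'^*$, where
$K'=\sum_{\gamma\in\Gamma^+}K^\gamma$.

The entry $K(x,y)$ has rank at most $2\rank H(x,y)$, and it vanishes unless $[x,y]$
meets $s\cT$. By (G1), the projection $e_\gamma$ onto the kernel of $K^\gamma$
therefore satisfies
$$
\Tr(1-e_\gamma)\le\frac1A\cdot2\,\E\rank H(o,\gamma o)\cdot
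\frac2\pi\,d(o,\gamma o)\,\frac{ML}2 .
$$
Take $e_0=\bigwedge_{\gamma\in\Gamma^+}e_\gamma$. Then $K'e_0=0$, so $e_0Ke_0=0$.
Summing over $\Gamma^+$ gives the first bound.

For the second, let $e_0$ be the projection onto the sites at distance greater than
$R/2$ from $s\cT$. A bond of length at most $R$ which crosses the tree has an
endpoint within $R/2$ of it, so $e_0Ke_0=0$. The angles of $\cT$ are less than
$\pi$, so a nearest point of $\cT$ to a point off the tree is never a vertex. Hence
the $R/2$-neighbourhood of the tree in $F'\backslash\hyp$ has area at most
$2\sinh(R/2)\cdot ML/2$. The trace of $1-e_0$ is $2n/A$ times this area.
\end{proof}

\subsection{The inequality}

We can now prove our main result. The hypothesis that $E$ is not an eigenvalue
excludes at most countably many energies, namely the atoms of the density of
states.

\begin{thm}[Milnor--Wood inequality in the presence of disorder]\label{main}
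Let $H$ be a random Hamiltonian with $\cL(H)<\infty$. Suppose that $E$ is almost
surely not an eigenvalue of $H$ and that $P_E\in\cA$. Both conditions hold if $E$
lies in a gap in the spectrum. Then
$$
|\sigma_E|\le\frac{81}\pi\,\cL(H).
$$
If $H(x,y)=0$ whenever $d(x,y)>R$, then also
$$
|\sigma_E|\le81\,\frac nA\,\sinh\frac R2 .
$$
\end{thm}

\begin{proof}
Subtracting a constant from $H$ does not change $\cL(H)$, so we may take $E=0$. Put
$P=P_0$ and $S=1-2P$. Since $\ker H=0$, the operator $S$ is the sign of $H$. For
$\varepsilon>0$ put
$$
X=H+\varepsilon S\in\cA .
$$
Then $|X|=|H|+\varepsilon$, so $X$ is invertible, and $p(X)=P^\perp$. Let
$$
B_t=JX_t,\qquad B'=W^*(X\otimes J)W,\qquad p=p(B_{t_1}),\qquad q=p(B').
$$
We shall compute $\ind(p,q)$ in terms of the conductance, and then bound it by
Lemma \ref{rank}.

\smallskip
\noindent\emph{Step 1: the index is proportional to the conductance.} Let
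$Q=p(X\otimes J)=P^\perp\oplus P$. Then $q=W^*QW$. Since
$B_0=\Phi_0^*(X\otimes J)\Phi_0$, we also have $p(B_0)=\Phi_0^*Q\Phi_0$. Apply
Proposition \ref{vortex} to the two diagonal entries, using
$\ind(a^\perp,b^\perp)=-\ind(a,b)$ for the first. This shows that $q-Q$ and
$p(B_0)-Q$ lie in $L^2$, and that
$$
\ind(q,Q)=w(W)\ch(P),\qquad\ind(p(B_0),Q)=w(\Phi_0)\ch(P).
$$
By Lemmas \ref{twist} and \ref{path}, $p-p(B_0)\in L^2$ and $\ind(p,p(B_0))=0$.
Additivity and Lemma \ref{ends} now give
\begin{equation}\label{one}
|\ind(p,q)|=\frac M9\,|\ch(P)|\qquad\text{for every }\varepsilon>0 .
\end{equation}

\smallskip
\noindent\emph{Step 2: the index is bounded by the rank.} We have
$$
B_{t_1}-B'=K(H)+\varepsilon K(S),
$$
where $K(S)\in L^2$ is self-adjoint and does not depend on $\varepsilon$. Let $e_0$
be either of the projections of Lemma \ref{rank}, and put
$e=p\wedge q^\perp\wedge e_0$. By the parallelogram law for projections,
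$$
\Tr(p\wedge q^\perp)\le\Tr e+\Tr(1-e_0).
$$
Now $eB_{t_1}e\ge0$, $eB'e=-e|B'|e$ and $eK(H)e=0$. Hence
\begin{equation}\label{form}
\varepsilon\,eK(S)e\ge e|B'|e .
\end{equation}
Put
$$
Y_\varepsilon=\varepsilon\,|B'|^{-1/2}K(S)\,|B'|^{-1/2},
$$
and let $|B'|^{1/2}e=\upsilon\,(e|B'|e)^{1/2}$ be the polar decomposition. Since
$|B'|\ge\varepsilon$, the operator $e|B'|e$ is invertible in $e\cN_Ze$. So
\eqref{form} says that $\upsilon^*Y_\varepsilon\upsilon\ge e$. Therefore
$\Tr e\le\|Y_\varepsilon\|_2^2$.

The same argument, with the signs reversed, applies to $p^\perp\wedge q$. By Lemma
\ref{pair},
\begin{equation}\label{two}
|\ind(p,q)|\le\Tr(1-e_0)+\|Y_\varepsilon\|_2^2 .
\end{equation}

\smallskip
\noindent\emph{Step 3: the limit $\varepsilon\to0$.} The contractions
$$
\varepsilon^{1/2}|B'|^{-1/2}
=W^*\Big(\Big(\frac\varepsilon{|H|+\varepsilon}\Big)^{1/2}\otimes1\Big)W
$$
decrease strongly to $0$, because $\ker H=0$. Since $K(S)\in L^2$ and the trace is
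normal, $\|Y_\varepsilon\|_2\to0$. Combining \eqref{one} and \eqref{two}, we obtain
$$
|\ch(P)|\le\frac9M\,\Tr(1-e_0).
$$
Both inequalities now follow from Lemma \ref{rank}, as $18L=81$.
\end{proof}

\subsection{The hyperbolic Harper operator}

Let $\Gamma$ be generated by the side pairings of the regular $4g$-gon with angles
$\pi/2g$ and centre $o$. The Harper operator $H_\sigma$ is the sum of the magnetic
hopping operators along these $2g$ generators and their inverses. A random
potential is any bounded real covariant function $V$ on $\Omega\times\Gamma$.

\begin{cor}
Suppose that the action of $\Gamma$ on $\Omega$ is ergodic. For every genus
$g\ge2$, every magnetic field and every random potential $V$, the Hall conductance
of $H_\sigma+V$ satisfies
$$
\sigma_E\in\{-14,-13,\dots,13,14\}
$$
at every energy $E$ which is almost surely not an eigenvalue and for which
$P_E\in\cA$. In particular this holds in every gap in the spectrum.
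\end{cor}

\begin{proof}
Here $n=1$. The range $R$ is twice the inradius of the polygon, so
$\cosh(R/2)=\cot(\pi/4g)$. For $g=2$ we have $\sinh(R/2)=(2+2\sqrt2)^{1/2}$, and
the second bound of Theorem \ref{main} is less than $14.2$. For $g\ge3$ we have
$\sinh(R/2)<4g/\pi$, and the bound is less than $81g/(\pi^2(g-1))<12.4$. By
ergodicity $\sigma_E$ is an integer.
\end{proof}

\begin{rems*}
1. The linear dependence on $\cL(H)$ in Theorem \ref{main} is optimal. By
\cite{CHMM}, some projection $P$ in a matrix algebra over $C_r^*(\Gamma,\sigma)$
has nonzero conductance. A self-adjoint operator of finite range which is close to
$1-2P$ in norm has a gap at $0$ with the same conductance. Taking $j$ copies of it
multiplies both $\sigma_0$ and $\cL$ by $j$. We do not expect the constant $81/\pi$
to be optimal.

\noindent 2. Negative curvature enters through \eqref{thin}. The tree must be thin
enough for a random geodesic to leave it faster than the flat bundle grows. At the
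same time each vertex must carry a triangle of definite area, here
$\pi-3\theta(t_1)=2\pi/3$. The Euclidean plane contains no such tree.

\noindent 3. Theorem \ref{main} shows that the plateaus have finitely many heights,
with a bound which is uniform over all disorder. We have not shown that each height
occurs only finitely often, so we do not recover Theorem 4.4 of \cite{CHM} as
stated there. We have also used a $\Gamma$-invariant measure on $\Omega$, and we do
not know whether a quasi-invariant one suffices.
\end{rems*}

\end{document}
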